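\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\BB}{\mathbb B}\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}\newcommand{\cP}{\mathcal P}
\newcommand{\bT}{{\bf T}}\newcommand{\bB}{{\bf B}}
\newcommand{\bq}{{\bf q}}\newcommand{\fm}{\mathfrak m}
\newcommand{\hk}{\widehat\kappa}
\newcommand{\ball}{{\bf B_n^c}(\cH)}
\DeclareMathOperator{\curv}{curv}\DeclareMathOperator{\tr}{trace}
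\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fd}{fd}

\begin{document}
\title{Curvature and Fredholm index on commutative polyballs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Popescu's curvature exists for every element of the
commutative polyball with trace class defect, whether or not it has a
characteristic function. It is given by a boundary integral, and it is an
integer for pure elements. Consequently, every invariant subspace of a
finite multiple of $F_s^2(H_{n_1})\otimes\cdots\otimes F_s^2(H_{n_k})$ has
a multiplicity, equal to its fiber dimension. We then show that the index
theorem of Gleason, Richter, and Sundberg fails on every polyball with
$k\ge2$: each pair in $\ZZ_+\times\ZZ$ occurs as the curvature and the
index of a pure Fredholm element of finite rank. In particular, every
integer is the Fredholm index of an invariant subspace of $H^2(\DD^2)$.
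\end{abstract}
\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Existence of the curvature invariant
\item[2.] Boundary values, integrality, and multiplicity
\item[3.] Fredholm index and characteristic functions
\item[4.] Construction of locally free submodules
\item[5.] The range of the Fredholm index
\end{enumerate}
\quad References
}

\section*{Introduction}

Arveson \cite{Arv1} attached a curvature to each commuting row contraction
with finite rank defect, and expressed it both as an integral over the
sphere and as a limit of traces. Two theorems identify this number in the
pure case. Greene, Richter, and Sundberg \cite{GRS} proved that it is an
integer, determined by a fiber dimension. Gleason, Richter, and Sundberg
\cite{GlRS}, answering a question from \cite{Arv2}, proved that it is, up
to sign, the Fredholm index whenever the latter is defined. Both proofs use
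the abundance of multipliers in the invariant subspaces of the symmetric
Fock space. Integrality was later obtained for the Hardy spaces of the
polydisc by Fang \cite{Fa} and of the ball by Cheng \cite{Ch}, and for a
class of unitarily invariant complete Nevanlinna--Pick kernels by
Bhattacharyya and Jindal \cite{BJ}. For recent work on the
Gauss--Bonnet--Chern formula for those kernels, see \cite{WZZ}.

Popescu \cite{Po} introduced the curvature on polyballs, which include the
ball and the polydisc. On a general commutative polyball he proved its
existence for finite rank elements having a characteristic function. He
asked whether this hypothesis can be removed and whether every invariant
subspace has a multiplicity, and he left open the analogues of the results
known for the ball. We answer both questions affirmatively, prove the
integral formula and the integrality theorem on every commutative polyball,
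and show that the index theorem is valid only on the ball.

We first fix the notation. Let ${\bf n}=(n_1,\dots,n_k)$ and
$d=n_1+\cdots+n_k$. For a commuting tuple
$\bT=(T_{i,j})_{i\le k,\,j\le n_i}$ on a Hilbert space $\cH$, put
$\Phi_i(X)=\sum_jT_{i,j}XT_{i,j}^*$ and
$\Phi^\bq=\Phi_1^{q_1}\cdots\Phi_k^{q_k}$. The tuple belongs to the
{\it commutative polyball} $\ball$ if
$\prod_{i\in J}(id-\Phi_i)(I)\ge0$ for every $J\subset\{1,\dots,k\}$. Its
{\it defect} is $\Delta=\prod_{i=1}^k(id-\Phi_i)(I)$, its {\it rank} is the
dimension of $\cD=\overline{\Delta\cH}$, and it is {\it pure} if
$\Phi_i^q(I)\to0$ weakly for each $i$. Put
\[
\Omega=\BB_{n_1}\times\cdots\times\BB_{n_k},\qquad
\Sigma=\partial\BB_{n_1}\times\cdots\times\partial\BB_{n_k},\qquad
\cP=\CC[z_{i,j}],
\]
and let $\sigma$ be the product of the normalized surface measures. For
$t\in\CC^k$ and $\zeta\in\Sigma$ we write
$t\zeta=(t_1\zeta_1,\dots,t_k\zeta_k)$. Normalized Haar measure on $\TT^k$
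is denoted by $dt$.

We regard $\cF=F_s^2(H_{n_1})\otimes\cdots\otimes F_s^2(H_{n_k})$ as the
space of holomorphic functions on $\Omega$ with reproducing kernel
$\kappa_z(w)=\prod_i(1-\langle w_i,z_i\rangle)^{-1}$, and set
$\hk_z=\kappa_z/\|\kappa_z\|$. Let $\bB$ be the tuple of coordinate
multiplications. The projection $Q_\bq$ onto the polynomials of multidegree
$\bq\in\ZZ_+^k$ has trace $\gamma_\bq=\prod_i\binom{q_i+n_i-1}{n_i-1}$.
We use the following facts from \cite[Sections 1, 2, and 5]{Po}. The
constrained Berezin kernel of $\bT\in\ball$ is a contraction
$K:\cH\to\cF\otimes\cD$, isometric exactly when $\bT$ is pure, such that
\[
K^*(p\otimes e)=p(\bT)\Delta^{1/2}e\quad(p\in\cP,\ e\in\cD),\qquad
K^*(Q_\bq\otimes I)K=\Phi^\bq(\Delta).
\]
One says that $\bT$ has a {\it characteristic function} if
$I-KK^*=\Theta\Theta^*$ for an operator-valued multiplier $\Theta$.
Popescu's curvature, written $\curv_c$ in \cite{Po}, is
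\[
\curv(\bT)=\lim_{m\to\infty}\binom{m+k}{k}^{-1}
\sum_{q_1+\cdots+q_k\le m}c_\bq,\qquad
c_\bq=\frac{\tr\Phi^\bq(\Delta)}{\gamma_\bq}.
\]
The {\it multiplicity} $m(\cM)$ of an invariant subspace
$\cM\subset\cF\otimes\cE$, $\dim\cE<\infty$, is the same limit with
$\tr[P_\cM(Q_\bq\otimes I)]/\gamma_\bq$ in place of $c_\bq$.

In Section 1 we show that the curvature exists whenever $\Delta$ is trace
class. We also remove the characteristic function from Popescu's
description of the elements of maximal curvature.

In Section 2 we prove, under the same hypothesis, that
\[
\curv(\bT)=\int_\Sigma\lim_{r\to1}\tr\bigl[\Delta^{1/2}
\hk_{r\zeta}(\bT)^*\hk_{r\zeta}(\bT)\Delta^{1/2}\bigr]\,d\sigma(\zeta).
\]
When $\bT$ is pure, the operators in brackets converge almost everywhere to
projections of constant rank, and
\[
\curv(\bT)=\min_{z\in\Omega}\ \dim\bigcap_{i,j}\ker(T_{i,j}-z_{i,j})^*.
\]
It follows that $m(\cM)$ is the {\it fiber dimension}
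$\fd(\cM)=\max_z\dim\{f(z):f\in\cM\}$.

Section 3 records that the formula $\ind(\bT-\lambda)=(-1)^d\curv(\bT)$
holds for pure finite rank elements with a characteristic function.
Sections 4 and 5 show that this time the hypothesis cannot be dropped.
{\it If $k\ge2$, then the pair $(\curv(\bT),\ind\bT)$ takes every value in
$\ZZ_+\times\ZZ$ on the pure Fredholm elements of finite rank.} We know of
no earlier counterexample to the formula, even on the bidisc, where it
holds for invariant subspaces containing a nonzero bounded function
\cite{GlRS}; see also \cite{LIY}.

The construction draws on older ideas. Almost orthogonal vectors that
represent a given functional produce Bergman space invariant subspaces of
arbitrary index in \cite{ABFP}, and related factorization methods were
applied to the polydisc in \cite{BW}. The use of a discrete set of
eigenvalues in Section 5 is in the spirit of \cite{HRS}. The additional
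task in several variables is to control the whole Koszul complex. We do so
by making an explicit contracting homotopy bounded.

\section{Existence of the curvature invariant}

This section rests on one observation: $c_\bq$ is an average, over
$\Sigma$, of quantities attached to commuting contractions. For
$\bT\in\ball$ and $\zeta\in\Sigma$, set
\[
T_{\zeta,i}=\sum_j\bar\zeta_{i,j}T_{i,j},\qquad
T_\zeta^\bq=T_{\zeta,1}^{q_1}\cdots T_{\zeta,k}^{q_k}.
\]
The $T_{\zeta,i}$ commute, and they are contractions because
$\Phi_i(I)\le I$. For operators, $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{average}
If $\Delta$ is trace class, then
$c_\bq=\int_\Sigma\|T_\zeta^\bq\Delta^{1/2}\|_2^2\,d\sigma(\zeta)$.
\end{lemma}
\begin{proof}
Suppose first that $k=1$. The monomials are orthogonal on $\partial\BB_n$,
and $\int|\zeta^\alpha|^2d\sigma=\alpha!/(q!\,\gamma_q)$ for $|\alpha|=q$.
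Since
$T_\zeta^q=\sum_{|\alpha|=q}\frac{q!}{\alpha!}\bar\zeta^\alpha\bT^\alpha$,
every $X\in B(\cH)$ satisfies
\[
\int T_\zeta^qXT_\zeta^{*q}\,d\sigma
=\frac1{\gamma_q}\sum_{|\alpha|=q}\frac{q!}{\alpha!}
\bT^\alpha X\bT^{*\alpha}=\frac{\Phi^q(X)}{\gamma_q}.
\]
In general, apply this identity in each factor and take the trace.
\end{proof}

\begin{theorem}\label{existence}
If $\bT\in\ball$ has trace class defect, then $c_\bq$ decreases in each
index, the curvature exists, and
\begin{align*}
\curv(\bT)&=\inf_\bq c_\bq
=\int_\Sigma\inf_\bq\|T_\zeta^\bq\Delta^{1/2}\|_2^2\,d\sigma(\zeta)\\
&=n_1!\cdots n_k!\lim_{\bq\in\ZZ_+^k}
\frac{\tr\bigl[\prod_i(id-\Phi_i^{q_i+1})(I)\bigr]}
{q_1^{n_1}\cdots q_k^{n_k}}.
\end{align*}
\end{theorem}
\begin{proof}
The integrands in Lemma \ref{average} decrease in each index and are at
most $\tr\Delta$. Hence the net $c_\bq$ converges to its infimum, and
dominated convergence along $\bq=(N,\dots,N)$ identifies the infimum with
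the integral.

Weighted averages of this bounded net have the same limit, provided that
the relative weight of each slab $\{{\bf s}:s_i<N\}$ tends to zero. This
holds for the averages defining the curvature. It also holds for the
weights $\gamma_{\bf s}$ on the boxes $\{{\bf s}\le\bq\}$, where
\[
\sum_{{\bf s}\le\bq}\gamma_{\bf s}=\prod_i\binom{q_i+n_i}{n_i},\qquad
\sum_{{\bf s}\le\bq}\gamma_{\bf s}c_{\bf s}
=\tr\Bigl[\prod_i(id-\Phi_i^{q_i+1})(I)\Bigr].
\]
This gives the last formula.
\end{proof}

\begin{corollary}\label{rigid}
A pure element $\bT\in\ball$ of finite rank is unitarily equivalent to a
multiple of $\bB$ if and only if $\curv(\bT)=\rank\Delta$.
\end{corollary}
\begin{proof}
If equality holds, then
$\tr[(Q_\bq\otimes I)(I-KK^*)]=\gamma_\bq(\rank\Delta-c_\bq)\le0$ for all
$\bq$. Thus $KK^*=I$ and $K$ is unitary. Conversely, $c_\bq=\rank\Delta$
for a multiple of $\bB$.
\end{proof}

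\begin{remark}
On the noncommutative polyball the corresponding ratios decrease too, by
the proof of \cite[Theorem 1.3]{Po}. The same argument therefore removes
the characteristic function from \cite[Theorem 2.7]{Po}. Likewise, the
multiplicity of an invariant subspace $\cM$ of $\otimes_iF^2(H_{n_i})$ is
the supremum of the ratios $\tr[P_\cM P_\bq]/\tr P_\bq$, where the $P_\bq$
are the multidegree projections. It is thus positive when $\cM\ne\{0\}$,
which answers the question at the end of \cite[Section 3]{Po}.
\end{remark}

\section{Boundary values, integrality, and multiplicity}

We now study the radial limits of the function
\[
G(z)=\Delta^{1/2}\hk_z(\bT)^*\hk_z(\bT)\Delta^{1/2}\in B(\cD),\qquad
z\in\Omega.
\]
Since $\langle G(z)e,e\rangle=\|K^*(\hk_z\otimes e)\|^2$, we have
$0\le G\le I$. In place of a characteristic function we use harmonic
majorants, together with the following classical result
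\cite[Chapter 2]{Ru1}. A nonnegative $k$-harmonic function on $\DD^k$ is
the Poisson integral $P[\mu]$ of a positive measure on $\TT^k$, and for
almost every $t$ the limit $\lim_{r\to1}P[\mu](rt)$ exists and equals the
density of the absolutely continuous part of $\mu$.

\begin{lemma}\label{majorant}
Let $\bT\in\ball$, $h\in\cH$, and $g(z)=\|\hk_z(\bT)h\|^2$. Then
\[
\int_\Sigma\limsup_{r\to1}g(r\zeta)\,d\sigma(\zeta)
\le\int_\Sigma\inf_\bq\|T_\zeta^\bq h\|^2\,d\sigma(\zeta)\le\|h\|^2.
\]
If $g$ is bounded, then it has radial limits almost everywhere and the
first inequality is an equality.
\end{lemma}
\begin{proof}
Fix $\zeta\in\Sigma$. For $\lambda\in\DD^k$,
\[
\hk_{\lambda\zeta}(\bT)
=\prod_i(1-|\lambda_i|^2)^{1/2}(I-\bar\lambda_iT_{\zeta,i})^{-1}.
\]
If $A$ is a contraction, $w\in\DD$, and $R=(I-\bar wA)^{-1}$, then
\[
(1-|w|^2)R^*R\le R^*(I-|w|^2A^*A)R=R+R^*-I.
\]
The operators $B_{\zeta,i}$ act on different tensor factors, so these
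inequalities for $A=B_{\zeta,i}$ may be multiplied. Thus, for a
vector-valued $f$ in $\cF$, the function
$\lambda\mapsto\|\hk_{\lambda\zeta}f\|^2$ is majorized by the Poisson
integral of a positive measure of mass $\|f\|^2$.

If $\bT$ is pure, then $\hk_z(\bT)h=K^*(\hk_zKh)$, so
\begin{equation}\label{maj}
g(\lambda\zeta)\le P[\mu](\lambda),\qquad \mu(\TT^k)=\|h\|^2,
\end{equation}
for some $\mu\ge0$. In general, $s\bT$ is a pure element of the polyball
for $0<s<1$, since $id-s^2\Phi_i=(1-s^2)id+s^2(id-\Phi_i)$. A weak$^*$
limit of the measures as $s\to1$ gives \eqref{maj} again. Consequently,
\begin{equation}\label{limsup}
\int_{\TT^k}\limsup_{r\to1}g(rt\zeta)\,dt\le\|h\|^2.
\end{equation}

For a contraction $A$, the operator
$(I-A)(I-rA)^{-1}=I-(1-r)A(I-rA)^{-1}$ has norm at most $2$. Hence
\[
\|\hk_{rt\zeta}(\bT)(T_{\zeta,i}-t_i)h\|^2\le4(1-r^2)P[\mu](rt'),
\]
where $t'$ is $t$ with its $i$th coordinate replaced by $0$. The last
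factor is the Poisson integral of a marginal of $\mu$, so it has a finite
limit for almost every $t$. Therefore the left side of \eqref{limsup} is
unchanged when $h$ is replaced by $T_{\zeta,i}h$. Iterating, we may replace
its right side by $\inf_\bq\|T_\zeta^\bq h\|^2$. Integration in $\zeta$
proves the first assertion, as $\sigma$ is $\TT^k$-invariant.

The $T_{\zeta,i}$ are isometric for the form
$\lim_\bq\langle T_\zeta^\bq x,T_\zeta^\bq y\rangle$, and commuting
isometries extend to commuting unitaries. So there are commuting unitaries
$U_i$ and a contraction $V$ with $VT_{\zeta,i}=U_iV$ and
$\|Vh\|=\inf_\bq\|T_\zeta^\bq h\|$. If $\mu_0$ is the joint spectral
measure of $Vh$, then
$g(\lambda\zeta)\ge\|V\hk_{\lambda\zeta}(\bT)h\|^2=P[\mu_0](\lambda)$.
When $g$ is bounded, $\mu_0$ is absolutely continuous, and so
$\int\liminf_rg(rt\zeta)\,dt\ge\|Vh\|^2$. This proves the second assertion.
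\end{proof}

\begin{theorem}\label{integral}
If $\bT\in\ball$ has trace class defect, then
$G(\zeta)=\lim_{r\to1}G(r\zeta)$ exists in trace norm for almost every
$\zeta\in\Sigma$, and
\[
\curv(\bT)=\int_\Sigma\tr G(\zeta)\,d\sigma(\zeta).
\]
\end{theorem}
\begin{proof}
The bounded case of Lemma \ref{majorant} applies to $h=\Delta^{1/2}e$,
$e\in\cD$. By polarization and the separability of $\cD$, the limit
$G(\zeta)$ exists weakly almost everywhere. Summing the equality in that
lemma over an orthonormal basis $(e_l)$ of $\cD$, and using Theorem
\ref{existence}, gives the integral formula.

Now apply the lemma to $\bT\otimes I$ and $h=(\Delta^{1/2}e_l)_l$. It gives
$\int\limsup_r\tr G(r\zeta)\,d\sigma\le\curv(\bT)$. Since
$\tr G(\zeta)\le\liminf_r\tr G(r\zeta)$, we conclude that
$\tr G(r\zeta)\to\tr G(\zeta)<\infty$ almost everywhere. For positive
operators, this and weak convergence imply convergence in trace norm
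\cite[Chapter 2]{Si}.
\end{proof}

To identify $G(\zeta)$ we test it on the functions $\hk_zf$, a device used
on the bidisc in \cite{GY}. If $\cE$ is a Hilbert space and
$f\in\cF\otimes\cE$, the slices $w\mapsto f(w\zeta)$, $w\in\DD$, satisfy
\begin{equation}\label{slices}
\int_\Sigma\|f(\cdot\,\zeta)\|_{H^2(\DD,\cE)}^2\,d\sigma
=\sum_\bq\gamma_\bq^{-1}\|(Q_\bq\otimes I)f\|^2\le\|f\|^2.
\end{equation}
In particular, $f$ has radial limits $f(\zeta)$ in norm almost everywhere.

\begin{lemma}\label{local}
If $f\in\cF\otimes\cE$, then $\|\hk_{r\zeta}(f-f(r\zeta))\|\to0$ as
$r\to1$, for almost every $\zeta$.
\end{lemma}
\begin{proof}
On a single ball, $\sum_jB_j^*B_j=\sum_q\frac{q+n}{q+1}Q_q$ is a compact
perturbation of $I$, and $\hk_z\to0$ weakly as $|z|\to1$. Thus
\[
\sum_j\|(B_j-z_j)\hk_z\|^2=\sum_j\|B_j\hk_z\|^2-|z|^2\to0.
\]
Applied in each factor, this proves the lemma for polynomials. For any $g$,
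the function $\hk_z(g-g(z))$ is orthogonal to $\hk_z\otimes g(z)$, so its
norm is at most $\|\hk_zg\|$. Take $g=f-p$, with $p$ an $\cE$-valued
polynomial. Lemma \ref{majorant} for $\bB\otimes I$ yields
\[
\int_\Sigma\limsup_{r\to1}\|\hk_{r\zeta}(f-f(r\zeta))\|^2\,d\sigma
\le\|f-p\|^2,
\]
and the right side can be made arbitrarily small.
\end{proof}

\begin{theorem}\label{integer}
Let $\bT\in\ball$ be pure with trace class defect, and put
\[
\nu(z)=\dim\bigcap_{i,j}\ker(T_{i,j}-z_{i,j})^*,\qquad
\nu=\min_{z\in\Omega}\nu(z).
\]
Then $G(\zeta)$ is a projection of rank $\nu$ for almost every
$\zeta\in\Sigma$. In particular, $\curv(\bT)=\nu$.
\end{theorem}
\begin{proof}
Let $\cM=\ker K^*$, an invariant subspace. As $K$ is an isometry,
\begin{equation}\label{distance}
\langle G(z)e,e\rangle=\operatorname{dist}(\hk_z\otimes e,\cM)^2.
\end{equation}
The joint kernel of the $(B_{i,j}-z_{i,j})^*\otimes I$ is
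$\kappa_z\otimes\cD$, so
\[
\nu(z)=\dim\{e:\kappa_z\otimes e\perp\cM\}=\dim\ker(I-G(z)).
\]
Thus $\nu\le\tr G(z)<\infty$, and $\tr G(\zeta)\ge\nu$ almost everywhere.
Since $0\le G(\zeta)\le I$, it remains to prove that
$\rank G(\zeta)\le\nu$.

If $f\in\cM$, then $\hk_zf\in\cM$. By \eqref{distance},
$\langle G(z)f(z),f(z)\rangle\le\|\hk_z(f-f(z))\|^2$, and Lemma
\ref{local} gives
\begin{equation}\label{kills}
G(\zeta)f(\zeta)=0\quad\text{almost everywhere}.
\end{equation}
Choose $a\in\Omega$ with $\nu(a)=\nu$, let $E$ be the projection onto
$\ker(I-G(a))$, and define
\[
C(z)e=\kappa_a(z)^{-1}[KK^*(\kappa_a\otimes e)](z).
\]
Then $C(a)=G(a)$, and $e-C(\cdot)e\in\cM$ because $1/\kappa_a$ is a
polynomial. Moreover,
$K^*(\kappa_a\otimes e)=\kappa_a(\bT)\Delta^{1/2}e$, so
$\sum_l\|C(\cdot)e_l\|^2<\infty$ for an orthonormal basis $(e_l)$. In other
words, $C\in\cF\otimes\mathcal S_2$, where $\mathcal S_2$ is the
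Hilbert--Schmidt class on $\cD$. By \eqref{kills},
$G(\zeta)(I-C(\zeta))=0$ almost everywhere.

The regularized determinant $\det_2(I-X)$ is holomorphic on
$\mathcal S_2$, has modulus at most $\exp(\|X\|_2^2/2)$, and is nonzero
exactly when $I-X$ is invertible \cite[Chapter 9]{Si}. Set
$\varphi=\det_2(I-C+E)$. The operator $I-G(a)+E$ is an injective compact
perturbation of $I$, so $\varphi(a)\ne0$. Some homogeneous part of
$\varphi$ is therefore a nonzero polynomial, and it is nonzero almost
everywhere on $\Sigma$. Together with \eqref{slices} for $C$, this shows
that almost every slice of $\varphi$ is a nonzero function in the
Nevanlinna class of $\DD$. Hence the radial limits of $\varphi$ are nonzero
almost everywhere. At such points $I-C(\zeta)+E$ is invertible, and
\[
G(\zeta)=G(\zeta)E\,(I-C(\zeta)+E)^{-1}
\]
has rank at most $\nu$.
\end{proof}

\begin{corollary}\label{mult}
Let $\cM$ be any invariant subspace of $\cF\otimes\cE$, $\dim\cE<\infty$,
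and let $\bT$ be the compression of $\bB\otimes I$ to $\cH=\cM^\perp$. Then
$m(\cM)$ exists and
\[
m(\cM)=\dim\cE-\curv(\bT)=\fd(\cM).
\]
If $\cM$ is generated by polynomials, then $\curv(\bT)$ equals the Euler
characteristic, that is, the rank of the $\cP$-module generated by
$\Delta\cH$.
\end{corollary}
\begin{proof}
The tuple $\bT$ is pure, and
$\Phi^\bq(\Delta)=P_\cH(Q_\bq\otimes I)|_\cH$. This gives the first
equality. The second follows from Theorem \ref{integer}, because
$\kappa_z\otimes e\in\cH$ if and only if $e\perp\{f(z):f\in\cM\}$. The
module in the last assertion is $(\cP\otimes\cE)/\cM_0$, where
$\cM_0=\cM\cap(\cP\otimes\cE)$. The rank of $\cM_0$ is $\fd(\cM_0)$, which
equals $\fd(\cM)$ when $\cM_0$ is dense in $\cM$.
\end{proof}

\section{Fredholm index and characteristic functions}

Here we fix our conventions for the index and prove the positive part of
the index theorem.

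A {\it Hilbert module} $X$ is a Hilbert space on which $\cP$ acts through a
commuting $d$-tuple $\bT$. Submodules are closed, and isomorphisms are
bounded with bounded inverse. The space $X'$ of continuous linear
functionals is a Hilbert module under $(p\ell)(x)=\ell(px)$. The Koszul
complex at $\lambda$ is $X\otimes\Lambda$, where $\Lambda$ is the exterior
algebra on the symbols $dz_{i,j}$, and the boundary $\iota$ is contraction
with the vector field
$\sum(z_{i,j}-\lambda_{i,j})\,\partial/\partial z_{i,j}$. Denote its
homology by $H_l(X,\lambda)$, so that
$H_0=X/\sum(z_{i,j}-\lambda_{i,j})X$. If all the $H_l$ are finite
dimensional, then $X$ is {\it Fredholm at} $\lambda$, and
\[
\ind(\bT-\lambda)=\sum_l(-1)^{d-l}\dim H_l(X,\lambda).
\]
When no point is mentioned, $\lambda=0$.

We use the standard properties of this index \cite{EP}. It is locally
constant on the open set of Fredholm points. If two terms of a short exact
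sequence are Fredholm, then so is the third, and the index is additive.
Fredholm modules satisfy the K\"unneth formula for tensor products in
separate variables, and $\dim H_l(X',\lambda)=\dim H_{d-l}(X,\lambda)$.

Call $X$ {\it locally free of rank $m$} if, for every $\lambda\in\Omega$,
$\dim H_0(X,\lambda)=m$ and $H_l(X,\lambda)=0$ for $l>0$. Then $X$ has
index $(-1)^dm$, while $X'$ has index $m$ and $H_0(X',\lambda)=0$. The
module $\cF$ is locally free of rank one, by \cite{GlRS} for $k=1$ and the
K\"unneth formula. The next result adapts the multiplier argument of
\cite{GlRS}.

\begin{proposition}\label{positive}
Let $\bT\in\ball$ be pure, of finite rank, and with a characteristic
function. If $\lambda\in\Omega$ and $\bT-\lambda$ is Fredholm, then
$\ind(\bT-\lambda)=(-1)^d\curv(\bT)$.
\end{proposition}
\begin{proof}
Identify $\cH$ with $(\cF\otimes\cD)/\cM$, where $\cM$ is the range of
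$\Theta$, and let $m=\fd(\cM)$. By Corollary \ref{mult},
$\dim\cD=m+\nu$ with $\nu=\curv(\bT)$. We can write
$\cD=\CC^m\oplus\CC^\nu$ and choose $m$ columns of $\Theta$ forming a
matrix of multipliers $F=\binom{F_1}{F_2}$ with
$\varphi=\det F_1\not\equiv0$. Define
\[
U(g_1,g_2)=\varphi g_2-F_2\operatorname{adj}(F_1)g_1,\qquad Vg=(0,g)+\cM.
\]
Where $\varphi(z)\ne0$, the columns of $F(z)$ span $\{f(z):f\in\cM\}$.
Hence $U$ vanishes on $\cM$ and defines a module map $\cH\to\cF^\nu$. Both
$UV$ and $VU$ are multiplication by $\varphi$, the latter because
$F\operatorname{adj}(F_1)g_1\in\cM$.

Moving $\lambda$ slightly, we may assume $\varphi(\lambda)\ne0$. A
polynomial $p$ acts on Koszul homology as the scalar $p(\lambda)$. The same
is true of $\varphi$, since its Fej\'er means converge to it strongly and
the boundaries in a Fredholm complex are closed. Thus $U$ induces
isomorphisms $H_l(\cH,\lambda)\cong H_l(\cF^\nu,\lambda)$.
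\end{proof}

\section{Construction of locally free submodules}

In this section we give a condition under which a Hilbert module has many
locally free submodules. Equip $\cP$ with the supremum norm over $\Omega$,
equivalently over $\Sigma$. Let $\fm$ be the ideal of polynomials vanishing
at $0$, and fix a countable dense set $\Sigma_0\subset\Sigma$. The Fej\'er
operators
\[
F_Np(z)=\int_{\TT^k}p(tz)|\delta_N(t)|^2\,dt,\qquad
\delta_N(t)=\prod_{i=1}^k\frac{1+t_i+\cdots+t_i^{N-1}}{\sqrt N},
\]
multiply the component of multidegree $\bq$ by $\prod_i(1-q_i/N)_+$.

A seminorm $\rho$ on $\cP$ is {\it admissible} if it vanishes on some power
of $\fm$ and $\rho(p)^2\le\int|p|^2d\mu$ for some probability measure $\mu$
on $\Sigma$. By Pietsch's domination theorem \cite{Pi}, the second
condition is equivalent to
\begin{equation}\label{pietsch}
\sum_l\rho(p_l)^2\le\Bigl\|\sum_l|p_l|^2\Bigr\|_\infty
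=\sup_{\sum|b_l|^2=1}\Bigl\|\sum_lb_lp_l\Bigr\|_\infty^2
\end{equation}
for all finite families $(p_l)$.

\begin{lemma}\label{seminorms}
\begin{enumerate}
\item[(i)] Let $L$ be a linear contraction on $\cP$ such that
$L\fm^{D+e}\subset\fm^D$ for some $e$ and all $D$. If $\rho$ is admissible,
so is $\rho\circ L$.
\item[(ii)] If $R$ is a linear map from $\cP$ to an $n$-dimensional Hilbert
space, vanishing on a power of $\fm$, and $n\|R\|^2\le1$, then
$p\mapsto\|Rp\|$ is admissible.
\item[(iii)] If $\rho$ is admissible, there are $N$ and
$\zeta^1,\dots,\zeta^n\in\Sigma_0$ such that
\[
\rho(p)^2\le\frac8n\sum_{l=1}^n|F_Np(\zeta^l)|^2,\qquad p\in\cP.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (ii) follow from \eqref{pietsch}; for (ii), estimate each
coordinate of $R$ separately.

For (iii), let $\rho$ vanish on $\fm^D$, put $\mu'=(\mu+\sigma)/2$, and let
$[\,\cdot\,]$ be the quotient of the $L^2(\mu')$ norm on $\cP/\fm^D$. It is
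a norm, since monomials are orthogonal for $\sigma$, and
$\rho(p)^2\le2[p]^2$. On this finite dimensional quotient $F_N\to I$, so
for large $N$
\[
\rho(p)^2\le4[F_Np]^2\le4\int|F_Np|^2\,d\mu'.
\]
Finally, $F_N\cP$ is finite dimensional, the last integral is a positive
definite form on it, and $\mu'$ is a weak$^*$ limit of averages of point
masses in $\Sigma_0$. We may therefore replace $\mu'$ by such an average at
the cost of a factor $2$.
\end{proof}

The next lemma reduces local freeness to countably many inequalities. Its
first step is Leibenson's solution of Gleason's problem
\cite[Section 6.6]{Ru2}, with a weight added.

\begin{lemma}\label{homotopy}
There is a sequence $(L_m)_{m\ge1}$ of operators as in Lemma
\ref{seminorms}(i) with the following property. If a Hilbert module $Y$ has
a cyclic vector $y\ne0$ and, for some constant $C$,
\begin{equation}\label{bounded}
\|(L_mp)y\|\le Cm\|py\|,\qquad p\in\cP,\ m\ge1,
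\end{equation}
then $Y$ is locally free of rank one.
\end{lemma}
\begin{proof}
Fix $i$ and suppress the other groups of variables. For $a\in\BB_{n_i}$,
$1\le j\le n_i$, and $0\le e\le n_i$, define
\[
A^a_{i,j,e}\,p(z)=\int_0^1\tau^e(\partial_jp)(w_\tau)\,d\tau,\qquad
w_\tau=a+\tau(z-a).
\]
We claim that these operators are bounded on $\cP$, uniformly for
$|a|\le\theta<1$. Let $\|p\|_\infty\le1$ and $|z|=1$. If $\xi\perp z$ is a
unit vector, then $|\langle w_\tau,\xi\rangle|\le1-\tau$, while
$|w_\tau|^2\le1-(1-\theta)(1-\tau)$. So the ball contains the disc with
center $w_\tau$, direction $\xi$, and radius
$\frac13(1-\theta)\sqrt{1-\tau}$. By Cauchy's estimate,
$\int_0^1|\partial_\xi p(w_\tau)|\,d\tau\le6/(1-\theta)$. In the direction
$z-a$, integration by parts gives
$|\int_0^1\tau^e\frac{d}{d\tau}p(w_\tau)\,d\tau|\le2$. Every unit vector
has the form $\beta(z-a)+\xi'$ with $\xi'\perp z$ and
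$|\beta|\le(1-\theta)^{-1}$. The claim follows.

Expand $A^a_{i,j,e}=\sum_\alpha a^\alpha A_{i,j,e,\alpha}$; the sum is
finite on each polynomial. The operator $A_{i,j,e,\alpha}$ lowers degrees
by $|\alpha|+1$. If $R>1$ and $R|a|<1$, Cauchy's estimates and the claim
give $|a^\alpha|\,\|A_{i,j,e,\alpha}\|=O(R^{-|\alpha|})$. Let $(L_m)$ list
the nonzero $A_{i,j,e,\alpha}$, divided by their norms, in order of
increasing $|\alpha|$. Then $m=O((1+|\alpha|)^d)$. Summing
\eqref{bounded}, we see that $py\mapsto(A^a_{i,j,e}p)y$ extends to a
bounded operator on $Y$ for every $a\in\BB_{n_i}$. The same holds for the
substitution $z_i=a$, which equals $I-\sum_j(z_{i,j}-a_j)A^a_{i,j,0}$.

Fix $\lambda\in\Omega$ and write $\iota=\sum_i\iota_i$ according to the
groups of variables. If $\omega\in\Lambda$ is a monomial with $e$ factors
from the $i$th group, set
\[
h_i(p\,\omega)=\sum_j(A^{\lambda_i}_{i,j,e}p)\,dz_{i,j}\wedge\omega,\qquad
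\epsilon_i(p\,\omega)=
\begin{cases}p|_{z_i=\lambda_i}\,\omega,&e=0,\\0,&e>0.\end{cases}
\]
If $p$ is homogeneous of degree $q$ in $z_i-\lambda_i$ and $q+e>0$, then
$h_i(p\,\omega)$ is the exterior derivative in $z_i$ divided by $q+e$.
Cartan's formula thus gives $\iota_ih_i+h_i\iota_i=I-\epsilon_i$. Moreover,
$h_i$ anticommutes with $\iota_l$ for $l\ne i$, and $\epsilon_i$ commutes
with $\iota$. Therefore $h=\sum_i\epsilon_1\cdots\epsilon_{i-1}h_i$ and
$\epsilon=\epsilon_1\cdots\epsilon_k$ satisfy
\[
\iota h+h\iota=I-\epsilon,\qquad \epsilon\iota=0
\]
on $\cP\otimes\Lambda$. These identities pass by continuity to
$Y\otimes\Lambda$, where $\epsilon$ is an idempotent with range $\CC y$ in
degree zero. Hence the homology is $\CC y$.
\end{proof}

\begin{definition}\label{rich}
A Hilbert module $X$ is {\it rich}, with constant $c>0$, if for each $N$
and each $\zeta\in\Sigma_0$ there is a sequence $(v_n)$ in $X$ such that
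\begin{enumerate}
\item[(a)] each seminorm $p\mapsto\|pv_n\|$ is admissible;
\item[(b)] $\|pv_n\|\ge c\,|F_Np(\zeta)|$ for all $p\in\cP$;
\item[(c)] $\sup_{\|p\|_\infty\le1}|\langle pv_n,x\rangle|\to0$ for every
$x\in X$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{construction}
Let $(X_s)$ be a finite or countable family of closed subspaces of a
Hilbert space, repetitions allowed. Suppose that each $X_s$ carries the
structure of a rich module, with a common constant $c$. Then there are
submodules $Y_s\subset X_s$, locally free of rank one, such that the
summation map from the orthogonal sum $\bigoplus_sY_s$ is bounded and
bounded below. In particular, a rich module has locally free submodules of
every finite rank.
\end{theorem}
\begin{proof}
We construct a sequence of {\it terms} $(s_j,a_j,v_j)$, with $a_j>0$ and
$v_j\in X_{s_j}$, and take $y_s=\sum_{s_j=s}a_jv_j$ as the generator of
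$Y_s$. Each term produces seminorms that have to be dominated, and later
terms of smaller total weight will dominate them. Put $C_0=15/c$ and
$\eta_j=2^{-j-2}/C_0$.

{\it Adding a term.} A {\it request} is a triple $(s,\rho,b)$, where $\rho$
is admissible and $b>0$ is called its cost. To add the $j$th term, of type
$(s,N,\zeta)$ and prescribed weight $a_j^2$, let $E_{j-1}$ be the
orthogonal projection onto $\cP v_1+\cdots+\cP v_{j-1}$. This space is
finite dimensional by (a). Put $s_j=s$, and take $v_j$ from the sequence in
$X_s$ attached to $(N,\zeta)$. By (c) and Lemma \ref{seminorms}(ii), any
sufficiently late member of that sequence makes
\[
\rho_j(p)=\eta_j^{-1}\|E_{j-1}pv_j\|
\]
admissible, and we choose such a member. The seminorms
$\rho_{j,m}(p)=\|(L_mp)v_j\|$ are admissible by Lemma \ref{seminorms}(i).
The new term issues the requests
\[
\Bigl(s,\rho_j,\frac{a_j^2}{25}\Bigr),\qquad
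\Bigl(s,\rho_{j,m},\frac{a_j^2}{25m^2}\Bigr),\quad m\ge1.
\]
Their total cost is $(1+\pi^2/6)a_j^2/25<a_j^2/8$.

{\it Serving a request.} Given $(s,\rho,b)$, take $N$ and
$\zeta^1,\dots,\zeta^n$ from Lemma \ref{seminorms}(iii), and add $n$ terms
of types $(s,N,\zeta^l)$, each of weight $b/n$. If $J$ is the set of their
indices, then (b) gives
\begin{equation}\label{served}
b\,\rho(p)^2\le\frac9{c^2}\sum_{j\in J}a_j^2\|pv_j\|^2,\qquad p\in\cP.
\end{equation}

{\it The schedule.} List the types so that each occurs infinitely often. We
proceed in rounds. Round $n\ge1$ begins with pending requests of total cost
at most $2^{-n}$; initially there are none. First add a {\it leading} term,
of the $n$th type and of weight $2^{-n}$. Then serve finitely many of the
requests that were pending at the start of the round, so that the rest of
them cost at most $2^{-n-2}$. The terms added in the round have total
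weight at most $2^{1-n}$, so their requests cost at most $2^{-n-2}$. The
pending cost is now at most $2^{-n-1}$, as required. Every request is
eventually served, because its cost is positive. Also
\begin{equation}\label{tail}
\sum_{l\ge j}a_l^2\le4a_j^2\quad\text{whenever the $j$th term is leading}.
\end{equation}

{\it The estimates.} For a finitely supported family ${\bf p}=(p_s)$ of
polynomials, put
\[
x_j=a_jp_{s_j}v_j,\qquad \|{\bf p}\|_*^2=\sum_j\|x_j\|^2.
\]
The sum is finite by (a) and \eqref{tail}. Inequality \eqref{served} for
the first request of the $j$th term gives
\[
\|E_{j-1}x_j\|=\eta_ja_j\rho_j(p_{s_j})\le\eta_jC_0\|{\bf p}\|_*
=2^{-j-2}\|{\bf p}\|_*.
\]
Thus $\sum_j\|E_{j-1}x_j\|\le\frac14\|{\bf p}\|_*$. The vectors
$x_j-E_{j-1}x_j=(E_j-E_{j-1})x_j$ are mutually orthogonal, and the norm of
their sum lies between $\frac34\|{\bf p}\|_*$ and $\|{\bf p}\|_*$. Hence
$\sum_jx_j$ converges. In particular, the $y_s$ are well defined, and
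\begin{equation}\label{equivalent}
\tfrac12\|{\bf p}\|_*\le\Bigl\|\sum_sp_sy_s\Bigr\|\le\tfrac54\|{\bf p}\|_*.
\end{equation}
Put $Y_s=\overline{\cP y_s}$. Since $\|{\bf p}\|_*^2$ is additive over $s$,
\eqref{equivalent} proves the assertion about the summation map. By (b),
$y_s\ne0$.

Finally, fix $m$ and add the inequalities \eqref{served} for the seminorms
$\rho_{j,m}$, $j\ge1$. Distinct requests are served by disjoint sets of
terms, so $\|(L_mp_s)_s\|_*\le C_0m\|{\bf p}\|_*$. With
\eqref{equivalent}, this gives \eqref{bounded} for each $y_s$, and Lemma
\ref{homotopy} applies.
\end{proof}

\section{The range of the Fredholm index}

Throughout this section $k\ge2$. We apply Theorem \ref{construction} to the
dual of $\cF$ and determine all possible pairs of curvature and index. The
second factor is needed in the following lemma.

\begin{lemma}\label{dualrich}
The module $\cF'$ is rich, with constant $1$.
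\end{lemma}
\begin{proof}
Fix $N$ and $\zeta$. On the set $\{t\zeta:t\in\DD^k\}$ the kernel of $\cF$
is the Szeg\H o kernel. Hence $(R_\zeta f)(t)=f(t\zeta)$ defines a
coisometry $R_\zeta:\cF\to H^2(\DD^k)$. Put
\[
u_n(t)=\frac{\delta_N(t)}{\sqrt n}\sum_{l=0}^{n-1}t_1^{N(n+l)}t_2^{N(n-l)},
\qquad v_n(f)=\langle R_\zeta f,u_n\rangle.
\]
On $\TT^k$ we have
$|u_n|^2=|\delta_N|^2\sum_{|l|<n}(1-|l|/n)(t_1\bar t_2)^{Nl}$. The function
$p(t\zeta)|\delta_N|^2(t_1\bar t_2)^{Nl}$ has only positive frequencies in
$t_1$ if $l>0$, and only positive frequencies in $t_2$ if $l<0$. Therefore
\begin{equation}\label{represent}
\int_{\TT^k}p(t\zeta)|u_n(t)|^2\,dt=F_Np(\zeta),\qquad p\in\cP.
\end{equation}
In particular, $u_n$ is a unit vector. Now
\[
(pv_n)(f)=\int_{\TT^k}p(t\zeta)(R_\zeta f)(t)\overline{u_n(t)}\,dt.
\]
This vanishes for $p$ in a high power of $\fm$, and the Cauchy--Schwarz
inequality gives $\|pv_n\|^2\le\int|p(t\zeta)|^2|u_n|^2dt$. So (a) holds.
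Taking $f=R_\zeta^*u_n$ and using \eqref{represent} gives (b). The $L^1$
norm of $u_n$ is $O(n^{-1/2}\log n)$, by the usual estimate for the
Dirichlet kernel. Hence $|u_n|\to0$ weakly in $L^2$, and
$\int|R_\zeta f||u_n|\,dt\to0$. This is (c).
\end{proof}

\begin{lemma}\label{again}
There is a submodule $Y\subset\cF'$, locally free of rank one, such that
$Y'$ is rich.
\end{lemma}
\begin{proof}
Run the proof of Theorem \ref{construction} for the single module $\cF'$,
with the vectors of Lemma \ref{dualrich}. Before adding the $j$th term,
choose $D_j$ so that $\fm^{D_j}$ annihilates the earlier vectors. Since
$t_1^n$ divides $u_n$, we may require $t_1^{D_j}$ to divide the polynomial
$u^{(j)}$ that defines the new vector $v_j$. Let $y$ be the resulting
generator of $Y$. By \eqref{equivalent}, $\pi_j(py)=a_jpv_j$ defines module
maps $\pi_j:Y\to\cP v_j$ with $\sum_j\|\pi_jx\|^2\le4\|x\|^2$.

Fix $(N,\zeta)$, and let $j$ run through the leading terms of this type.
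Define
\[
f_j=R_\zeta^*(t_1^{-D_j}u^{(j)})\in\cF,\qquad
\ell_j(x)=\tfrac12(\pi_jx)(f_j),\quad x\in Y.
\]
The functional $\ell_j$ is annihilated by a power of $\fm$. Every element
of $\cP v_j$ vanishes on $\ker R_\zeta$, so
\[
|(p\ell_j)(x)|=\tfrac12|(\pi_jx)(pf_j)|
\le\tfrac12\|\pi_jx\|\Bigl(\int|p(t\zeta)|^2|u^{(j)}|^2\,dt\Bigr)^{1/2}.
\]
As $\|\pi_jx\|\le2\|x\|$ and $\pi_jx\to0$, the sequence $(\ell_j)$
satisfies (a) and (c).

The polynomial $q=\langle z_1,\zeta_1\rangle^{D_j}$ has norm one and
annihilates $v_1,\dots,v_{j-1}$. By \eqref{tail} and \eqref{equivalent},
$\|qy\|\le\frac52a_j$. By \eqref{represent},
$(p\ell_j)(qy)=\frac12a_jF_Np(\zeta)$. Thus (b) holds with $c=1/5$.
\end{proof}

\begin{theorem}\label{main}
Let $k\ge2$ and $m\in\ZZ$. There is an invariant subspace
$\cM\subset\cF$ such that the compression $\bT$ of $\bB$ to $\cM^\perp$ is
a pure Fredholm element of rank one with
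\[
\curv(\bT)=0,\qquad \ind\bT=m.
\]
If $m\ge0$ or $d$ is even, one can also arrange that $\bT-\lambda$ is
Fredholm for every $\lambda\in\Omega$.
\end{theorem}
\begin{proof}
For $m=0$, take $\cM^\perp=\CC1$. If $Y$ is a submodule of $\cF'$, then
$Y'$ is a quotient of $\cF''=\cF$. Every nonzero quotient of $Y'$ is
therefore isomorphic to a compression of $\bB$ as in the statement, which
is pure and of rank one. If $H_0(Y',0)=0$, the same holds for the quotient,
and its curvature is zero by Theorem \ref{integer}. So it suffices to find
such a $Y$ and a quotient of $Y'$ of index $m$.

{\it Case 1: $m>0$.} By Lemma \ref{dualrich} and Theorem
\ref{construction}, there is a locally free $Y\subset\cF'$ of rank $m$. The
module $Y'$ has index $m$ throughout $\Omega$.

{\it Case 2: $m<0$ and $d$ is even.} Take $Y$ from Lemma \ref{again}. Then
$Y'$ has index $1$ and contains a locally free submodule $Z$ of rank $1-m$.
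The module $Y'/Z$ has index $1-(-1)^d(1-m)=m$ throughout $\Omega$.

{\it Case 3: $m<0$ and $d$ is odd.} Here $d\ge3$. We start with Wolff's
example \cite{Wo}. Cover almost all of the annulus $1/(2d)<|w|<1/d$ by
disjoint discs contained in it, with centers $w_l$ and normalized areas
$b_l$. The mean value property gives $p(0)=\sum_lb_lp(w_l)$ for
$p\in\CC[w]$. Let $E$ be the $L^2$ space of the measure with masses $b_l$
at $w_l$, and let $L$ be the closure of $\CC[w]$ in $E$. Multiplication by
$w$ is invertible on $E$, and evaluation at $0$ is bounded on $L$. Hence
$L$ has index $-1$ and $E/L$ has index $1$. The kernel of the quotient map
\[
E\otimes E\otimes L^{\otimes(d-2)}\longrightarrow
(E/L)\otimes(E/L)\otimes L^{\otimes(d-2)}
\]
is thus a submodule of $E^{\otimes d}$ of index $0-(-1)^{d-2}=1$. It
follows that the direct sum $W$ of $|m|$ copies of $E^{\otimes d}$ has a
submodule $Z$ of index $|m|$. The module $W$ has an orthonormal basis of
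joint eigenvectors. List the eigenvalues, with multiplicity, as
$\xi^s\in\Omega$. All their coordinates have modulus at least $1/(2d)$.

Let $\Omega_s$ be the set of points of $\Omega$ that agree with $\xi^s$ in
all coordinates other than $z_{1,1}$ and $z_{2,1}$. After rescaling these
two coordinates, $\Omega_s$ becomes $\DD^2$, and the kernel of $\cF$
restricts to a constant multiple of the Szeg\H o kernel. Let
$X_s\subset\cF'$ be the annihilator of the functions that vanish on
$\Omega_s$. Over the two rescaled variables, $X_s$ is isometrically
isomorphic to $H^2(\DD^2)'$, so it is rich with constant $1$. Each of the
other $d-2$ variables acts on $X_s$ as the corresponding coordinate of
$\xi^s$.

Apply Theorem \ref{construction}, for the bidisc, to the family $(X_s)$.
The resulting $Y_s$ are invariant under all $d$ variables, and their closed
span $Y$ satisfies $Y'\cong\bigoplus_sY_s'$. Any of the other $d-2$
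variables acts invertibly on this sum, so the Koszul complex of $Y'$ at $0$
is exact. By local freeness over the bidisc, each $Y_s'$ contains a unit
joint eigenvector with eigenvalue $\xi^s$. These vectors span a submodule
of $Y'$ isomorphic to $W$. Regarding $Z$ as a submodule of $Y'$, we
conclude that $Y'/Z$ is Fredholm of index $0-|m|=m$.
\end{proof}

\begin{corollary}
If $k\ge2$, every pair $(c,m)\in\ZZ_+\times\ZZ$ equals
$(\curv(\bT),\ind\bT)$ for some pure Fredholm element of rank $c+1$.
Consequently, the formula $\ind\bT=(-1)^d\curv(\bT)$ holds for all pure
Fredholm elements of finite rank in the commutative polyball if and only if
$k=1$.
\end{corollary}
\begin{proof}
Take the direct sum of $c$ copies of $\bB$ and the element of index
$m-(-1)^dc$ given by Theorem \ref{main}. For $k=1$ the formula is the
theorem of \cite{GlRS}.
\end{proof}

\begin{corollary}
For every $m\in\ZZ$ there is an invariant subspace $\cM$ of $H^2(\DD^2)$
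such that the pair $(M_{z_1}-\lambda_1,M_{z_2}-\lambda_2)|_\cM$ is Fredholm
of index $m$ for all $\lambda\in\DD^2$.
\end{corollary}
\begin{proof}
The module $H^2(\DD^2)$ has index $1$. Choose $\cM$ by Theorem \ref{main}
so that the quotient has index $1-m$ throughout $\DD^2$, and use
additivity.
\end{proof}

\end{document}
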